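\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\ol}{\overline}
\nc{\on}{\operatorname}
\nc{\BC}{\mathbb C}
\nc{\BR}{\mathbb R}
\nc{\CB}{\mathcal B}
\nc{\CF}{\mathcal F}
\nc{\CG}{\mathcal G}
\nc{\CJ}{\mathcal J}
\nc{\CK}{\mathcal K}
\nc{\CM}{\mathcal M}
\nc{\CN}{\mathcal N}
\nc{\CO}{\mathcal O}
\nc{\CP}{\mathcal P}
\nc{\CS}{\mathcal S}
\nc{\CT}{\mathcal T}
\nc{\Hom}{\on{Hom}}
\nc{\inthom}{\mathcal Hom}
\nc{\ms}{\on{SS}}
\nc{\re}{\on{Re}}
\nc{\verdier}{\mathcal D}

\begin{document}

\title{Covectors, Morse kernels, and tilting sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

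Tilting perverse sheaves on the flag variety $\CB$ of a complex reductive group are the geometric counterparts of tilting modules in category $\CO$. (See~\cite{BBM}, or Section~\ref{secsh} for the definition.) Nadler~\cite{N} discovered that they can be produced by Morse theory. In this paper, we give a short proof of his theorem.

The construction runs as follows. A regular one-parameter subgroup $\BC^\times$ acts on $\CB$. Its ascending and descending manifolds form two opposite Schubert stratifications $\CS^+$ and $\CS^-$. The vanishing cycles of a holomorphic function, viewed as a functor on $\CS^-$-constructible complexes, are represented by a sheaf $\CM$ called a Morse kernel. It is the constant sheaf on a locally closed region with real boundary. Moving $\CM$ by $z\in\BC^\times$ and taking nearby cycles at $z=0$ gives a complex $\Psi(\CM)$.

\begin{thm}[Nadler]\label{intro}
The complex $\Psi(\CM)[\dim_\BC\CB]$ is a tilting perverse sheaf on $\CS^+$. For $\CS^-$-constructible $\CF$, there is a natural isomorphism
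$$
R\Hom(\Psi(\CM),\CF)\simeq R\Hom(\CM,\CF).
$$
\end{thm}

Like Nadler, we prove this for any compact complex manifold with a suitable $\BC^\times$-action, and for any Morse kernel (Theorem~\ref{main}).

The main difficulty is to control the family of sheaves as $z\to 0$. In~\cite{N}, this is done by stratifying the total space of the family. That stratification is not known to be Whitney regular, so the proof develops the weaker regularity of Bekka~\cite{Bekka91} and applies his results on quasi-homogeneous stratifications~\cite{Bekka97} by induction on strata. It then constructs a stratified tubular neighborhood of a relative diagonal.

We do not stratify the family at all. Let $\Lambda^\pm$ be the union of the conormal bundles to the strata of $\CS^\pm$. The steps just listed are replaced by the following statement, whose proof is a two-paragraph compactness argument.

\begin{prop}
Let $\Lambda$ be a closed conic set of covectors which meets $\Lambda^-$ only in the zero section. Then every limit point of $z\cdot\Lambda$, as $z\to0$, lies in $\Lambda^+$.
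\end{prop}

We apply this to the microsupport of $\CM$, using the general estimates of Kashiwara--Schapira~\cite{KS}. It shows at once that $\Psi(\CM)$ is constructible along $\CS^+$. It also shows that the family is non-characteristic for $\CS^-$ even at $z=0$, and then the isomorphism of the theorem follows by adjunction. The last step, which identifies stalks and costalks with Morse groups of standard and costandard objects, is Nadler's. We include its proof, and no result of~\cite{N} is assumed.

The ingredients have precedents. The proposition is a form of the attractor--repeller property of the cotangent lift of a Morse--Smale flow, which Dang--Rivi\`ere~\cite{DR} establish by a detailed study of the flow near its critical points. Our proof instead rescales an orbit at its longest covector, a device from the theory of quasi-Anosov systems (see~\cite{SS,Sel,Mane}). Microsupport estimates for nearby cycles are used systematically by Nadler--Shende~\cite{NS}.

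There are also two close relatives of the theorem. Chen--Yom Din~\cite{CYD} prove an algebraic version of the isomorphism, for sheaves monodromic under transverse group actions. Jin~\cite{Jin} constructs holomorphic Lagrangian branes which represent tilting sheaves, controlling their position relative to $\Lambda^\pm$ by means of broken flow lines. Neither result covers the limits of Morse kernels, and the only earlier proof of Theorem~\ref{main} that we know is the one in~\cite{N}.

\subsection{Organization of paper}
Section~\ref{secstrat} fixes the geometric setting and proves the proposition. Section~\ref{secsh} lists the general facts about sheaves which we quote. Section~\ref{secmorse} verifies the two properties of Morse kernels that are needed. The main theorem is proved in Section~\ref{secmain} and specialized to flag varieties in Section~\ref{secflag}.


\section{Stratified spaces}\label{secstrat}

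This section describes the actions we consider and their effect on covectors. Throughout, $M$ is a compact connected complex manifold of dimension $n$. As in~\cite{N}, all stratifications are subanalytic.

\subsection{Conormal Lagrangians}
We identify holomorphic covectors with real ones by taking real parts. A set of covectors is \emph{conic} if it is stable under positive scalars. Two conic sets will be called \emph{separated} if their intersection lies in the zero section.

For a Whitney stratification $\CS$, let $\Lambda_\CS$ be the union of the conormal bundles to its strata. This set is closed and conic, and it is complex analytic when $\CS$ is.

\subsection{Opposite stratifications}
Let $\BC^\times$ act holomorphically on $M$. For a fixed point $p$, put
$$
S^+_p=\{x\mid \lim_{z\to\infty}z\cdot x=p\},\qquad
S^-_p=\{x\mid \lim_{z\to 0}z\cdot x=p\}.
$$

\begin{defn}[\cite{N}]
The action is \emph{Morse--Whitney} if
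\begin{enumerate}
\item its fixed points are finite in number,
\item each of them has a neighborhood equivariantly isomorphic to a linear representation of $\BC^\times$,
\item $\CS^+=\{S^+_p\}$ and $\CS^-=\{S^-_p\}$ are complex Whitney stratifications of $M$, transverse to each other.
\end{enumerate}
We call $\CS^-$ \emph{simple} if, for each stratum $S$, the frontier $\ol S\setminus S$ is empty or is the support of an effective Cartier divisor on $\ol S$.
\end{defn}

Fix a Morse--Whitney action from now on. In the linear chart at $p$, the strata $S_p^-$ and $S_p^+$ are the sums of the positive and of the negative weight spaces. In particular, they are vector spaces of complementary dimensions. Write $\Lambda^\pm=\Lambda_{\CS^\pm}$. Transversality says exactly that $\Lambda^+$ and $\Lambda^-$ are separated.

\subsection{Limits of covectors}
The group acts on $TM$ and $T^*M$, preserving their pairing and the sets $\Lambda^\pm$. Choose any Riemannian metric on $M$.

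\begin{lem}\label{bounded}
If $|z\cdot\xi|$ stays bounded as $z\to0$, then $\xi\in\Lambda^-$. If it stays bounded as $z\to\infty$, then $\xi\in\Lambda^+$.
\end{lem}

\begin{proof}
Let $\xi$ be based at $x\in S^-_p$, and let $v\in T_xS_p^-$. The linear chart shows that $|z\cdot v|\to0$ as $z\to 0$. So the constant $\langle\xi,v\rangle=\langle z\cdot\xi,z\cdot v\rangle$ is zero. The second assertion is symmetric.
\end{proof}

\begin{prop}\label{key}
Let $\Lambda\subset T^*M$ be closed, conic, and separated from $\Lambda^-$. If $\xi_k\in\Lambda$, $z_k\to0$, and $z_k\cdot\xi_k\to\xi$, then $\xi\in\Lambda^+$.
\end{prop}

\begin{proof}
Let $m_k$ be the maximum of $|z\cdot\xi_k|$ on the annulus $|z_k|\le|z|\le1$, attained at $z=u_k$. It suffices to show that the $m_k$ are bounded. For then $|z\cdot\xi|=\lim|zz_k\cdot\xi_k|\le\sup m_k$ whenever $|z|\ge1$, and Lemma~\ref{bounded} applies.

Suppose they are not. After passing to a subsequence, $m_k\to\infty$, the numbers $u_k$ converge to some $u$ with $|u|\leq 1$, and the unit covectors $\eta_k=(u_k\cdot\xi_k)/m_k$ converge to a unit covector $\eta$. The length of $(z_k/u_k)\cdot\eta_k=(z_k\cdot\xi_k)/m_k$ tends to zero, which forces $z_k/u_k\to0$. Now $|z\cdot\eta_k|\le1$ for $|z_k/u_k|\le|z|\le1/|u_k|$, and so
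$$
|z\cdot\eta|\le1\qquad\text{for }0<|z|<1/|u|.
$$
By Lemma~\ref{bounded}, $\eta\in\Lambda^-$. If $u=0$, the same lemma gives $\eta\in\Lambda^+$, contrary to transversality. If $u\ne0$, then $u^{-1}\cdot\eta=\lim\xi_k/m_k$ is a nonzero covector in $\Lambda\cap\Lambda^-$, contrary to hypothesis.
\end{proof}


\section{Sheaves}\label{secsh}

In this section, we fix notation and state the standard results to be used.

\subsection{Constructible sheaves}
A \emph{sheaf} means a bounded complex of sheaves of complex vector spaces, and all functors are derived. We write $D(M)$ for the category of $\BR$-constructible sheaves, and $D_\CS(M)$ for those constructible with respect to $\CS$. Verdier duality is denoted by $\verdier$, and $\CF^\vee=\inthom(\CF,\BC_M)$. When $\CS$ is Whitney, both dualities are involutions of $D_\CS(M)$, and the $!$-restriction of an object of $D_\CS(M)$ to a stratum has locally constant cohomology. For a locally closed set $A$, the constant sheaf on $A$ extended by zero is denoted by $\BC_A$.

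\subsection{Microsupport}
The microsupport $\ms(\CF)$ is the closure of the set of covectors $dg_x$, with $g$ a real $C^1$ function, for which $R\Gamma_{\{g\ge g(x)\}}(\CF)_x\neq0$. We need four of its properties. They hold for arbitrary sheaves unless otherwise stated.

\begin{itemize}
\item[(S1)] Let $\CS$ be a Whitney stratification. The cohomology sheaves of $\CF$ are locally constant on its strata if and only if $\ms(\CF)\subset\Lambda_\CS$. (\cite[Prop.~4.8]{GPS}; compare \cite[Prop.~8.4.1]{KS}.)

\item[(S2)] For a submersion $g$, the set $\ms(g^*\CF)$ consists of the pullbacks of the covectors in $\ms(\CF)$. If a smooth map $g$ is proper on the support of $\CF$, each covector in $\ms(g_*\CF)$ pulls back, at some point of its fiber, to a covector in $\ms(\CF)$. (\cite[Props.~5.4.4, 5.4.5]{KS}.)

\item[(S3)] Suppose $\ms(\CF)$ is separated from $\pm\ms(\CG)$. Then
$$
\ms(\CG\otimes\CF)\subset\ms(\CF)+\ms(\CG),\quad
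\ms(\inthom(\CG,\CF))\subset\ms(\CF)-\ms(\CG),
$$
and $\CG^\vee\otimes\CF\simeq\inthom(\CG,\CF)$ if $\CG$ is $\BR$-constructible. If $s$ is the inclusion of a complex submanifold of codimension $c$ whose conormal bundle is separated from $\ms(\CF)$, then $s^!\CF\simeq s^*\CF[-2c]$. (\cite[Props.~5.4.13, 5.4.14]{KS}.)

\item[(S4)] Let $j:M\times\BC^\times\to M\times\BC$ and $i:M\times\{0\}\to M\times\BC$ be the inclusions. Write $\ms_\pi\subset T^*M\times\BC$ for the image of the microsupport under the map which forgets the component of a covector along $\BC$. For a sheaf $\CG$ on $M\times\BC^\times$, both $\ms_\pi(j_*\CG)$ and $\ms(i^*j_*\CG)\times\{0\}$ lie in the closure of $\ms_\pi(\CG)$. (\cite[Prop.~6.3.2, Cor.~6.4.4]{KS}.)
\end{itemize}

\subsection{Homotopy invariance}
We also use two topological facts.

\begin{itemize}
\item[(H1)] Let $H\subset\BC$ be convex and open, and let $q:M\times H\to M$ be the projection. Then $q^*$ is fully faithful. Its image consists of the sheaves whose cohomology is locally constant on the fibers of $q$. (\cite[Prop.~2.7.8]{KS}.)

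\item[(H2)] Let $\BR_{>0}$ act linearly on a complex vector space $S$ with positive weights, and let $i_0$ be the inclusion of the origin. If the cohomology of $\CF$ is locally constant on orbits, then $R\Gamma(S,\CF)\simeq i_0^*\CF$ and $R\Gamma_c(S,\CF)\simeq i_0^!\CF$. (\cite[Prop.~3.7.5]{KS}; such an action is topologically conjugate to ordinary scaling.)
\end{itemize}

\subsection{Perverse and tilting sheaves}
Let $\CS$ be a complex Whitney stratification. An object $\CF$ of $D_\CS(M)$ is \emph{perverse} if, for each stratum $s:S\to M$, the cohomology of $s^*\CF$ lies in degrees $\le-\dim_\BC S$ and that of $s^!\CF$ in degrees $\ge-\dim_\BC S$. It is a \emph{tilting perverse sheaf} if both lie in the single degree $-\dim_\BC S$.

\begin{itemize}
\item[(P1)] If the stratum $S$ is a Stein manifold, then $s_*\BC_S[\dim_\BC S]$ and $s_!\BC_S[\dim_\BC S]$ are perverse. (\cite[Prop.~10.3.17]{KS}.)

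\item[(P2)] If $\CF$ is perverse and $f$ is a holomorphic function on an open set, then the vanishing cycle sheaf $R\Gamma_{\{\re f\ge0\}}(\CF)|_{f^{-1}(0)}$ is perverse. (\cite[Cor.~10.3.13, Ex.~VIII.13]{KS}; see also \cite[Section~4]{MS}.)
\end{itemize}


\section{Morse theory}\label{secmorse}

This section recalls Nadler's Morse kernels. We check that their microsupport is separated from $\Lambda^-$, and that they take perverse sheaves to vector spaces in degree zero.

\subsection{Test quadruples}
Let $B\subset M$ be a closed topological $2n$-ball. Suppose $\partial B$ has a stratification $\CT$ which, together with the interior and the complement of $B$, is a Whitney stratification of $M$. Let $f$ be holomorphic near $B$, let $D\subset f(B)$ be a smoothly embedded closed subanalytic disk, and let $e\in D$. A point $x\in B$ is \emph{critical} if $df_x\in\Lambda^-$.

\begin{defn}[\cite{N}]
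We call $(B,f,D,e)$ a \emph{test quadruple} if, for some open neighborhood $V\subset\BC$ of $D$,
\begin{enumerate}
\item $\CT$ is transverse to $\CS^-$ over $V$,
\item $f|_{S\cap T}$ is a submersion over $V$, for all $S\in\CS^-$ and $T\in\CT$,
\item no critical point maps to $\partial D\cup\{e\}$.
\end{enumerate}
Its \emph{Morse kernel} is the sheaf
$$
\CM=\BC_{B\cap f^{-1}(D\setminus e)}=\BC_B\otimes f^*\BC_{D\setminus e}.
$$
\end{defn}

Let $Z$ be the set of critical points in $B\cap f^{-1}(V)$. By (2), it is disjoint from $\partial B$. At a point $x\in B\cap f^{-1}(V)$, consider three subspaces of $T_x^*M$. Let $L_S$ be the conormal space to the stratum of $\CS^-$ through $x$. Let $L_T$ be the conormal space to the stratum of $\CT$ through $x$, or zero if $x$ is interior to $B$. Let $L_f$ be the pullback of $T^*_{f(x)}\BC$. Conditions (1) and (2) give the following.
\begin{itemize}
\item[$(*)$] We always have $L_S\cap L_T=0$. If $x\notin Z$, then $df_x\ne0$ and the sum $L_S+L_T+L_f$ is direct.
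\end{itemize}

\subsection{Morse kernels}
The first property is now linear algebra.

\begin{prop}\label{position}
The microsupport of $\CM$ is separated from $\Lambda^-$.
\end{prop}

\begin{proof}
Let $x\in B\cap f^{-1}(D)$. By (S1), $\ms(\BC_B)_x\subset L_T$. If $f(x)\notin\partial D\cup\{e\}$, then $\CM=\BC_B$ near $x$. Otherwise $x\notin Z$, and $\ms(\CM)_x\subset L_T+L_f$ by (S2), (S3) and $(*)$. In both cases, $\ms(\CM)_x$ meets $L_S$ at most in zero.
\end{proof}

\subsection{Morse groups}
For sheaves $\CK$ and $\CF$ on $M$, put
$$
\mu_\CK(\CF)=R\Gamma(M,\CF\otimes\CK).
$$
For $\CF\in D(M)$, Verdier duality gives
\begin{equation}\label{duality}
R\Hom(\CK,\CF)\simeq\mu_\CK(\verdier\CF)^*.
\end{equation}
Thus $\mu_\CM$ is dual to the Morse group functor $R\Hom(\CM,\cdot)$ of~\cite{N}.

The ball $B$ need not be small, so we must check that the critical points are isolated. This is our only use of the hypothesis that $\CS^-$ is simple.

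\begin{lem}\label{ball}
If $\CS^-$ is simple, then $B$ contains no compact analytic subset of positive dimension.
\end{lem}

\begin{proof}
Let $C\subset B$ be an irreducible one of least positive dimension. Choose a stratum $S\in\CS^-$ of least dimension with $C\subset\ol S$, and let $E$ be an effective Cartier divisor supported on the whole frontier of $S$. Then $C\not\subset E$. Since $S$ is a vector space, $C$ meets $E$, necessarily in dimension $\dim C-1$. By minimality, $C$ is a curve, and $c_1(\CO(E))\in H^2(\ol S)$ has positive degree on it.

This class extends to $M$, because $M\setminus\ol S$ is stratified by even-dimensional cells and so has $H^3_c=0$. But every class in $H^2(M)$ vanishes on the ball $B$, a contradiction.
\end{proof}

\begin{prop}\label{exact}
If $\CS^-$ is simple and $\CF\in D_{\CS^-}(M)$ is perverse, then $\mu_\CM(\CF)$ is concentrated in degree $0$.
\end{prop}

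\begin{proof}
The set $Z$ is analytic, and proper over $V$. A dense open part of each irreducible component lies in one stratum, along which $df$ vanishes at the points of $Z$. So $f$ is constant on each component, and the components are compact. By Lemma~\ref{ball}, $Z$ is discrete, and hence finite over $D$.

Put $\CF_B=\BC_B\otimes\CF$ and $\CG=f_*\CF_B$. Over $V$, we have $\ms(\CF_B)_x\subset L_S+L_T$ by (S1) and (S3). By (S2) and $(*)$, the sheaf $\CG$ is locally constant on $V\setminus f(Z)$. The projection formula identifies $\mu_\CM(\CF)$ with the relative cohomology $R\Gamma(D,e;\CG)$.

Retract $D$ onto a union of small disks around the points $y\in f(Z)\cap D$, joined to $e$ by arcs which meet only at $e$. With $t$ the coordinate on $\BC$, excision and proper base change give
$$
\mu_\CM(\CF)\simeq\bigoplus_y R\Gamma_{\{\re(t-y)\ge0\}}(\CG)_y
\simeq\bigoplus_y R\Gamma(f^{-1}(y),\Phi_y),
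$$
where $\Phi_y=R\Gamma_{\{\re(f-y)\ge0\}}(\CF_B)|_{f^{-1}(y)}$. By $(*)$ and the definition of microsupport, $\Phi_y$ is supported on the finite set $Z\cap f^{-1}(y)$. Near this set $\CF_B=\CF$, so $\Phi_y$ is perverse by (P2). A perverse sheaf with finite support lies in degree $0$.
\end{proof}


\section{From covectors to tilting sheaves}\label{secmain}

In this section, $\CK$ is any object of $D(M)$ whose microsupport $\Lambda$ is separated from $\Lambda^-$. We compute its limit, and at the end take $\CK$ to be a Morse kernel.

\subsection{Nearby cycles}
Define maps
\begin{align*}
\tilde a&:M\times\BC^\times\to M,& \tilde a(x,z)&=z^{-1}\cdot x,\\
\varepsilon&:M\times\BC\to M\times\BC^\times,& \varepsilon(x,w)&=(x,\exp w),
\end{align*}
and put $b=\tilde a\circ\varepsilon$. With $i$ and $j$ as in (S4), the \emph{limit} of $\CK$ is the sheaf of nearby cycles of $\tilde a^*\CK$:
$$
\Psi(\CK)=i^*\CN,\qquad\text{where }\CN=j_*\varepsilon_*b^*\CK.
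$$

\begin{prop}\label{constr}
We have
$$
\ms_\pi(\CN)\subset\{(z\cdot\xi,z)\mid\xi\in\Lambda,\ z\ne0\}\cup(\Lambda^+\times\{0\})
$$
and $\ms(\Psi(\CK))\subset\Lambda^+$. In particular, the cohomology sheaves of $\Psi(\CK)$ are locally constant on the strata of $\CS^+$.
\end{prop}

\begin{proof}
By (S2), $\ms_\pi(\tilde a^*\CK)=\{(z\cdot\xi,z)\mid\xi\in\Lambda,\ z\neq 0\}$. The sheaf $\varepsilon_*b^*\CK\simeq\inthom(\varepsilon_!\BC_{M\times\BC},\tilde a^*\CK)$ has no larger microsupport, by (S3), since $\varepsilon_!\BC_{M\times\BC}$ is locally constant. By Proposition~\ref{key}, passing to the closure adds only points of $\Lambda^+\times\{0\}$. Now apply (S4), and then (S1).
\end{proof}

\subsection{Invariance of Morse groups}
The same estimate shows that $\CS^-$-constructible sheaves cannot distinguish $\CK$ from its limit.

\begin{prop}\label{invariance}
For $\CF\in D_{\CS^-}(M)$, there are natural isomorphisms
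$$
\mu_{\Psi(\CK)}(\CF)\simeq\mu_\CK(\CF),\qquad
R\Hom(\Psi(\CK),\CF)\simeq R\Hom(\CK,\CF).
$$
\end{prop}

\begin{proof}
By \eqref{duality}, it suffices to construct the first. Let $q:M\times\BC\to M$ be the projection. Orbits lie in strata, so $b^*\CF^\vee$ has locally constant cohomology on the fibers of $q$. By (H1), there is a unique isomorphism $b^*\CF^\vee\simeq q^*\CF^\vee$ which is the identity at $w=0$.

The covectors in $\ms(q^*\CF^\vee)$ have $M$-component in $\Lambda^-$ and $\BC$-component zero. The sets $z\cdot\Lambda$ and $\Lambda^+$ are all separated from $\Lambda^-$. So Proposition~\ref{constr} and (S3) give
$$
q^*\CF\otimes\CN\simeq\inthom(q^*\CF^\vee,\CN).
$$
Let $\Delta\subset\BC$ be an open disk centered at $0$, and let $H$ be the half-plane $\exp^{-1}(\Delta)$. Then
\begin{align*}
R\Gamma(M\times\Delta,q^*\CF\otimes\CN)
&\simeq R\Hom_{M\times H}(q^*\CF^\vee,b^*\CK)&&\text{by adjunction}\\
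&\simeq R\Hom_{M\times H}(b^*\CF^\vee,b^*\CK)\\
&\simeq R\Hom_M(\CF^\vee,\CK)&&\text{by (H1)}\\
&\simeq\mu_\CK(\CF)&&\text{by (S3).}
\end{align*}
In the third line, we used that $b$ differs from $q$ by an automorphism of $M\times H$.

These isomorphisms are compatible with shrinking $\Delta$. Since $M$ is compact, the sets $M\times\Delta$ are cofinal among neighborhoods of $M\times\{0\}$. Hence restriction to $M\times\{0\}$ identifies the left-hand side with $R\Gamma(M,\CF\otimes\Psi(\CK))$.
\end{proof}

\subsection{Stalks and costalks}
Fix a fixed point $p$, with inclusion $i_p$. Let $s:S_p^-\to M$ and $\sigma:S_p^+\to M$ be the two strata through it, of dimensions $d$ and $c=n-d$. Put
$$
\CJ_*=s_*\BC_{S_p^-}[d],\qquad\CJ_!=s_!\BC_{S_p^-}[d].
$$

\begin{lem}\label{stalks}
The sheaf $\CP=\Psi(\CK)[n]$ lies in $D_{\CS^+}(M)$, and
$$
(\sigma^*\CP)_p\simeq\mu_\CK(\CJ_*)[c],\qquad
(\sigma^!\CP)_p\simeq\mu_\CK(\CJ_!)[c].
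$$
\end{lem}

\begin{proof}
By Proposition~\ref{constr}, the cohomology of $\CP$ is locally constant on orbits, so (H2) applies to $s^*\CP$. Moreover $\ms(\CP)$ is separated from $\Lambda^-$. Since $\CJ_*[-d]=(s_!\BC)^\vee[2c]$, property (S3) gives
$$
s^!\CP\simeq s^*\CP[-2c],\qquad
\CJ_*[-d]\otimes\CP\simeq s_*s^!\CP[2c]\simeq s_*s^*\CP.
$$
Using Proposition~\ref{invariance}, we find
$$
\CP_p\simeq R\Gamma(S_p^-,s^*\CP)\simeq\mu_\CP(\CJ_*)[-d]\simeq\mu_\CK(\CJ_*)[c].
$$
This is finite-dimensional for every $p$, so $\CP\in D_{\CS^+}(M)$. Therefore $\sigma^!\CP$ has locally constant cohomology, and
$$
(\sigma^!\CP)_p\simeq i_p^!\CP[2c]\simeq i_p^!s^*\CP\simeq R\Gamma_c(S_p^-,s^*\CP)
\simeq\mu_\CP(\CJ_!)[-d]\simeq\mu_\CK(\CJ_!)[c].\qedhere
$$
\end{proof}

We arrive at the main theorem of~\cite{N}.

\begin{thm}\label{main}
Let $M$ be a compact complex manifold with a Morse--Whitney $\BC^\times$-action for which $\CS^-$ is simple. For every Morse kernel $\CM$ with respect to $\CS^-$, the sheaf $\Psi(\CM)[\dim_\BC M]$ is a tilting perverse sheaf on $\CS^+$. Moreover,
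$$
R\Hom(\Psi(\CM),\CF)\simeq R\Hom(\CM,\CF)
$$
naturally in $\CF\in D_{\CS^-}(M)$.
\end{thm}

\begin{proof}
By Proposition~\ref{position}, we may take $\CK=\CM$. The isomorphism is then Proposition~\ref{invariance}. Each $S_p^-$ is a vector space, so $\CJ_*$ and $\CJ_!$ are perverse by (P1). By Proposition~\ref{exact}, $\mu_\CM(\CJ_*)$ and $\mu_\CM(\CJ_!)$ lie in degree $0$. By Lemma~\ref{stalks}, both restrictions of $\Psi(\CM)[n]$ to $S_p^+$ lie in degree $-\dim_\BC S_p^+$.
\end{proof}

\begin{rmk}\label{kahler}
Simplicity entered only through Lemma~\ref{ball}. The conclusion of that lemma is automatic if $B$ lies in a coordinate chart, or if $M$ is K\"ahler. In these cases the theorem holds without assuming that $\CS^-$ is simple.
\end{rmk}


\section{Flag varieties}\label{secflag}

It remains to check the hypotheses in the setting of the introduction. Let $G$ be a connected complex reductive group with opposite Borel subgroups $B^\pm$, and let $\CB=G/B^+$. Let $\BC^\times$ act through a cocharacter of $B^+\cap B^-$ which has positive weights on the Lie algebra of the unipotent radical of $B^-$.

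The fixed points are the points $p_w=wB^+$, for $w$ in the Weyl group, and $S^\pm_{p_w}$ is the $B^\pm$-orbit of $p_w$. Being orbit decompositions for algebraic group actions, $\CS^\pm$ are Whitney stratifications. They are transverse because the Lie algebras of $B^+$ and $B^-$ span that of $G$. The translate $wB^-B^+/B^+$ of the big cell, in exponential coordinates, is a linear chart at $p_w$. So the action is Morse--Whitney. Since $\CB$ is projective, Theorem~\ref{main} and Remark~\ref{kahler} give Theorem~\ref{intro}.


\end{document}
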